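\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cp}{C_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\whotimes}{\mathbin{\widehat\otimes}}

\title[A non-adic quotient of the polydisc]{A cyclic quotient of the
infinite polydisc need not be adic}
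\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any perfectoid field of characteristic $p$, we write down an
automorphism of order $p$ of the closed unit polydisc in countably many
variables whose quotient is not an adic space.  This gives a short proof of
the theorem of Fu and Sun that a geometrically normal sousperfectoid affinoid
can have a non-adic finite quotient.  The automorphism commutes with
contractions of the polydisc toward the origin, so a single computation with
global invariants excludes all affinoid charts at the image of that point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The question whether adic spaces are stable under quotients by finite groups
was raised by Hansen~\cite{Hansen}.  For an affinoid source he answered it
positively when the order of the group is invertible, and also when the
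source is perfectoid and the action is linear over a perfectoid
field~\cite[Theorems~1.2 and~1.4]{Hansen}.  A global version of the
perfectoid result is due to Hansen and
Johansson~\cite[Theorem~5.8]{HansenJohansson}.  Zavyalov constructed the
quotient, for groups of any order, when the space is locally topologically of
finite type over a locally strongly noetherian analytic base and each orbit
lies in an open affinoid~\cite[Theorem~1.3.3]{Zavyalov}.  Fu and Sun then
showed that the answer is negative for sousperfectoid affinoids, even
geometrically normal ones~\cite[Theorem~1.1]{FuSun}.  We prove their theorem
again, with a simpler example and a shorter argument.  Quotients are always
taken in the category of $v$-ringed spaces.

\begin{theorem}[Fu--Sun]\label{thm:main}
Over every perfectoid field $K$ of characteristic $p>0$ there is a complete
Tate--Huber pair $(R,R^\circ)$, with a continuous $K$-linear action of the
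cyclic group $\Cp$, that has the following properties.
\begin{enumerate}
\item The pair $(R,R^\circ)$ is sousperfectoid, stably uniform, and sheafy.
\item For each complete extension $L/K$, the ring $R\whotimes_KL$ is a
normal integral domain.
\item The space $X=\Spa(R,R^\circ)$ has a $\Cp$-fixed $K$-point whose image
in $X/\Cp$ has no affinoid neighborhood.  In particular, $X/\Cp$ is not an
adic space.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{FuSun}}]\label{cor:boundary}
In Hansen's theorem on quotients of affinoid perfectoid spaces,
``perfectoid'' cannot be replaced by ``sousperfectoid'' or by ``stably
uniform and sheafy''.  The ring $R$ constructed below is not perfectoid.
\end{corollary}

The example takes one line.  With the convention $y_0=0$, put
\[
 R=K\langle s,t,x_0,x_1,\ldots,y_1,y_2,\ldots\rangle,
 \qquad \sigma(x_n)=x_n+ty_n-sy_{n+1},
\]
and let $\sigma$ fix the other variables.  The series
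$u=\sum_{n\geq0}(s/t)^nx_n$ converges and is invariant near any point with
$s=0$ and $t\in K^\times$.  It has the linear term $x_0$, whereas no global
invariant has a term $a(s,t)x_0$ with $a\neq0$.  Rescaling the variables maps
all of $X$ equivariantly into any given neighborhood of the origin, so the
invariants on that neighborhood have no such term either.  They therefore
cannot approximate $u$ in the way that an affinoid chart would require.

The underlying mechanism is due to Fu and Sun.  We take from~\cite{FuSun} the
telescoping action, its invariant geometric series, and the idea of detecting
that series by a linear coefficient.  They use infinitely many chains
$x_{j,n}\mapsto x_{j,n}+\pi^jy_{j,n}-Ty_{j,n+1}$, one for each power of a
pseudouniformizer $\pi$.  They pass to a pinched subring of the Tate algebra
to make a sequence of bidiscs cofinal, and on every bidisc they determine the
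ring of sections and its degree-one invariants.  The new step here is to
replace the constants $\pi^j$ by one variable $t$.  One chain then suffices,
and the action becomes homogeneous, which supplies the equivariant
contractions.  As a result we need neither the pinched ring, with its
normality and cofinality lemmas, nor an explicit description of any rational
localization.

Section~\ref{sec:obstruction} records the property of affinoids that will be
violated.  Section~\ref{sec:source} proves the ring-theoretic assertions and
defines the action, and Section~\ref{sec:quotient} shows that the quotient is
not adic.  No result of~\cite{FuSun} is assumed.

\section{A tangent-vector obstruction}\label{sec:obstruction}

If a finite group $G$ acts on an adic space $X$, the quotient
$q\colon X\to Y=X/G$ in $v$-ringed spaces is the topological orbit space,
equipped with the sheaf of topological rings
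\[
 \cO_Y(U)=\cO_X(q^{-1}(U))^G
\]
and the induced valuations~\cite[Definition~2.2]{Hansen}.

Let $K[\eps]$, with $\eps^2=0$, be the Banach algebra of dual numbers, and
let $E=\Spa(K[\eps],K[\eps]^\circ)$.  This adic space has one point.  By a
\emph{tangent vector} at a point $\eta$ of a $v$-ringed space $Y$ we mean a
morphism $\alpha\colon E\to Y$ with image $\eta$.  It gives continuous ring
homomorphisms $\alpha^*\colon\cO_Y(W)\to K[\eps]$ for the open sets
$W\ni\eta$, compatible with restriction.

The following is a special case of the standard fact that morphisms into an
affinoid are determined by global
sections~\cite[Proposition~2.1]{Huber}.

\begin{proposition}\label{prop:obstruction}
Let $\alpha_0,\alpha_1$ be tangent vectors at a point $\eta$ of a $v$-ringed
space $Y$, and let $U\ni\eta$ be an open affinoid.  If
$\alpha_0^*=\alpha_1^*$ on $\cO_Y(U)$, then $\alpha_0^*=\alpha_1^*$ on
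$\cO_Y(W)$ for every open set $W\ni\eta$.
\end{proposition}

\begin{proof}
After shrinking $W$, we may assume that it is a rational subset of $U$, say
with denominator $g$.  The two homomorphisms agree on the image of
$\cO_Y(U)[1/g]$, which is dense in $\cO_Y(W)$ by the definition of the
structure sheaf of an affinoid.  By continuity they agree everywhere.
\end{proof}

\section{The polydisc and its cyclic action}\label{sec:source}

For a complete nonarchimedean field $L$, let $L\langle z_1,z_2,\ldots\rangle$
be the completion of $L[z_1,z_2,\ldots]$ for the Gauss norm.  It consists of
the formal series in which, for each $\delta>0$, only finitely many
coefficients have absolute value greater than $\delta$.  The norm is
multiplicative on polynomials by Gauss's lemma, hence also on the completion.
Any substitution of elements of norm at most one for the variables defines a
continuous $L$-algebra homomorphism.

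The proof of the next lemma is a shortened form of the truncation argument
in~\cite[Lemma~3.1]{FuSun}.

\begin{lemma}[Normality]\label{lem:normal}
The ring $S=L\langle z_1,z_2,\ldots\rangle$ is a normal domain.
\end{lemma}

\begin{proof}
Since the norm is multiplicative, $S$ is a domain and the norm extends to an
absolute value on $\Frac(S)$.  Being complete, $S$ is closed in $\Frac(S)$.
Setting $z_i=0$ for $i>n$ defines a ring homomorphism $f\mapsto f_n$ from $S$
to its subring $S_n=L\langle z_1,\ldots,z_n\rangle$, and $f_n\to f$ as
$n\to\infty$.

Let $a/b$ be integral over $S$, where $a,b\in S$ and $b\neq0$.  For large $n$
we have $b_n\neq0$.  Applying $f\mapsto f_n$ to a relation
$a^m+r_1a^{m-1}b+\cdots+r_mb^m=0$ with $r_i\in S$ shows that $a_n/b_n$ is
integral over $S_n$.  A Tate algebra in finitely many variables is
factorial~\cite[Theorem~5.2.6/1]{BGR}, so $a_n/b_n\in S_n$.  Therefore
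$a/b=\lim a_n/b_n$ lies in $S$.
\end{proof}

A complete Tate ring of characteristic $p$ is \emph{sousperfectoid} if it
admits an injective homomorphism to a perfectoid Tate ring that splits as a
map of topological modules.  We use two published facts.  A complete Tate
ring of characteristic $p$ is perfectoid if and only if it is uniform and
perfect~\cite[Section~6.1]{SW}.  A Tate--Huber pair whose ring is
sousperfectoid is stably uniform~\cite[Proposition~6.3.4]{SW}, and hence
sheafy~\cite[Theorem~7]{BV}.

\begin{lemma}\label{lem:sousperfectoid}
If $K$ is a perfectoid field of characteristic $p$, then
$S=K\langle z_1,z_2,\ldots\rangle$ is sousperfectoid.  Hence $(S,S^\circ)$ is
stably uniform and sheafy.
\end{lemma}

\begin{proof}
The standard argument for finitely many variables applies.  Let
$\widetilde S$ be the completion of
$\bigcup_rK[z_1^{1/p^r},z_2^{1/p^r},\ldots]$ for the Gauss norm.  This norm
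is multiplicative, and since $K$ is perfect, $p$th roots can be taken term by
term.  Thus $\widetilde S$ is perfectoid.  Deleting every monomial that has a
nonintegral exponent is a continuous retraction $\widetilde S\to S$.  It is
$S$-linear, because multiplication by a monomial of $S$ changes exponents
only by integers.
\end{proof}

\begin{definition}[The source and the action]\label{def:action}
Fix a perfectoid field $K$ of characteristic $p$, and put
\[
 R=K\langle s,t,x_0,x_1,\ldots,y_1,y_2,\ldots\rangle,\qquad
 X=\Spa(R,R^\circ),\qquad y_0=0.
\]
Let $\sigma$ be the continuous $K$-algebra endomorphism of $R$ that fixes
$s$, $t$, and all $y_n$, and satisfies
\begin{equation}\label{eq:action}
 \sigma(x_n)=x_n+ty_n-sy_{n+1}\qquad(n\geq0).
\end{equation}
\end{definition}

Since $\sigma^k(x_n)=x_n+k(ty_n-sy_{n+1})$, the map $\sigma$ is an
automorphism of order $p$.  The resulting action of $\Cp$ on $X$ fixes the
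\emph{origin} $o$, the $K$-point at which every variable vanishes.

\section{Global invariants and the non-adic quotient}\label{sec:quotient}

\begin{definition}[The contractions]\label{def:contraction}
For $c\in K$ with $0<|c|<1$, define $\phi_c\colon X\to X$ by
\[
 \phi_c^*s=cs,\qquad \phi_c^*t=ct,\qquad
 \phi_c^*y_n=cy_n,\qquad \phi_c^*x_n=c^2x_n.
\]
\end{definition}

This substitution multiplies each term on the right of \eqref{eq:action} by
$c^2$.  Hence $\phi_c$ is $\Cp$-equivariant.

\begin{lemma}\label{lem:contraction}
Every neighborhood of $o$ contains $\phi_c(X)$ for some $c$.
\end{lemma}

\begin{proof}
It suffices to treat a rational neighborhood
$\{|f_1|,\ldots,|f_r|\leq|g|\neq0\}$.  After dividing by $g(o)\in K^\times$,
we have $g(o)=1$ and $|f_i(o)|\leq1$.  Every nonconstant monomial is
multiplied under $\phi_c^*$ by a positive power of $c$, so
\[
 \norm{\phi_c^*f-f(o)}\leq|c|\,\norm f\qquad(f\in R).
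\]
For small $|c|$ this gives $\norm{\phi_c^*f_i}\leq1$ and
$\norm{\phi_c^*g-1}<1$.  Then $|\phi_c^*f_i|\leq1=|\phi_c^*g|$ at every point
of $X$, as required.
\end{proof}

Regard $f\in R$ as a series in the $x_n$ and $y_n$ with coefficients in
$K\langle s,t\rangle$.  Its part of degree one has the form
\begin{equation}\label{eq:linear-part}
 \sum_{n\geq0}a_nx_n+\sum_{n\geq1}b_ny_n,
 \qquad a_n,b_n\in K\langle s,t\rangle,\quad a_n,b_n\to0.
\end{equation}

\begin{lemma}[Global invariants]\label{lem:global}
If $f\in R$ is invariant, then $a_0=0$.
\end{lemma}

\begin{proof}
The map $\sigma$ is continuous, is $K\langle s,t\rangle$-linear, and
preserves the degree in the $x_n$ and $y_n$.  So \eqref{eq:linear-part} is
itself invariant, which means that
\[
 0=\sum_{n\geq0}a_n(ty_n-sy_{n+1})=\sum_{n\geq0}(ta_{n+1}-sa_n)y_{n+1}.
\]
Thus $ta_{n+1}=sa_n$, and so $\norm{a_{n+1}}=\norm{a_n}$, for all $n$.  As
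$a_n\to0$, every $a_n$ is zero.
\end{proof}

\begin{lemma}[A local invariant]\label{lem:local}
Let $c\in K$ with $0<|c|<1$.  On the $\Cp$-stable rational subset
\[
 V_c=\{|s/c|\leq|t|,\ |c|\leq|t|\}\subset X,
\]
the series $u=\sum_{n\geq0}(s/t)^nx_n$ converges to an invariant section.
\end{lemma}

\begin{proof}
Put $w=s/t\in\cO_X(V_c)$.  The element $w/c$ is power-bounded, so $w^n\to0$.
The variables form a bounded subset of $R$, hence of $\cO_X(V_c)$.  Therefore
$w^nx_n\to0$ and $w^ny_n\to0$.  It follows that $u$ converges and that
\[
 \sigma(u)-u=t\sum_{n\geq0}\bigl(w^ny_n-w^{n+1}y_{n+1}\bigr)=ty_0=0.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) is Lemma~\ref{lem:sousperfectoid}.  The monomials form an
orthonormal basis of $R$, so $R\whotimes_KL$ is the Tate algebra over $L$ in
the same variables.  Hence (2) is Lemma~\ref{lem:normal}.

For (3), let $q\colon X\to Y=X/\Cp$ be the quotient, and suppose that $q(o)$
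lies in an open affinoid $U$.  By Lemma~\ref{lem:contraction}, choose $c$
with $\phi_c(X)\subset q^{-1}(U)$.  For $i\in\{0,1\}$, define
$\tau_i\colon E\to X$ by
\[
 t\longmapsto1,\qquad x_0\longmapsto i\eps,\qquad
 \text{all other variables}\longmapsto0.
\]
The two substitutions agree modulo $\eps$, so the morphisms
$\alpha_i=q\circ\phi_c\circ\tau_i$ are tangent vectors at the same point
$\eta\in U$.

Let $h\in\cO_Y(U)$.  Since $\phi_c\colon X\to q^{-1}(U)$ is equivariant,
$f=\phi_c^*q^*h$ is an invariant element of $\cO_X(X)=R$.  In the notation of
\eqref{eq:linear-part}, Lemma~\ref{lem:global} gives
\[
 \alpha_1^*h-\alpha_0^*h=\tau_1^*f-\tau_0^*f=a_0(0,1)\,\eps=0.
\]
Thus $\alpha_0^*=\alpha_1^*$ on $\cO_Y(U)$.

On the other hand, pullback along $\phi_c\circ\tau_i$ sends $t$ to $c$, sends
$x_0$ to $ic^2\eps$, and sends $s$ and the remaining variables to zero.  The
image of $\phi_c\circ\tau_i$ therefore lies in $V_c$.  Since $V_c$ is stable,
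$W=q(V_c)$ is an open neighborhood of $\eta$ with $q^{-1}(W)=V_c$, and
$u\in\cO_Y(W)$ by Lemma~\ref{lem:local}.  We find
\[
 \alpha_0^*u=0,\qquad \alpha_1^*u=c^2\eps\neq0.
\]
This contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
The first statement follows from parts (1) and (3) of
Theorem~\ref{thm:main}.  The variable $t$ has no $p$th root in $R$, so $R$ is
not perfect, and hence not perfectoid.
\end{proof}

\begin{remark}[The role of infinitely many variables]
The equations $x_n=y_n=0$ for $n>N$ cut out a stable finite-dimensional
polydisc.  On it, $u$ is the quotient of the global invariants
$\sum_{n=0}^Ns^nt^{N-n}x_n$ and $t^N$.  The obstruction thus disappears at
each finite stage, in agreement with~\cite[Theorem~1.3.3]{Zavyalov}.
\end{remark}

\end{document}
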